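# Confined tori near a Hamiltonian Hopf bifurcation are either exact or chaotic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a complex unstable periodic orbit born in a direct Hamiltonian Hopf bifurcation without resonances of order four or less. For every parameter value close to the transition we prove the following alternative. Either the stable and unstable manifolds coincide and form an exactly invariant pinched torus in the 4D space of section, or there is a permanently confined set of positive topological entropy arbitrarily close to them. We assume no transversality, genericity, analyticity, reversibility or Diophantine condition. The splitting may be arbitrarily small, and the homoclinic set may contain curves or open regions. For an explicit family of coupled standard maps we prove that the chaotic case occurs for all parameters near an arc of the transition curve, outside a proper analytic subset.

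*Keywords:* complex instability, 4D surfaces of section, Hamiltonian Hopf bifurcation, topological entropy.

## 1. Introduction

Our purpose is to decide when the motion on a "confined torus" is chaotic. At fixed energy, a periodic orbit of a 3D autonomous Hamiltonian system is a fixed point of a 4D symplectic map. At a Hamiltonian Hopf bifurcation its eigenvalues collide at $e^{\pm i\theta_0}$ and become a quadruplet $e^{\pm\varepsilon\pm i\theta}$. In the direct case, nearby orbits are seen to spiral outwards and return repeatedly along a thin surface, the confined torus [Pfenniger 1985, Jorba and Ollé 2004, Stöber and Bäcker 2021].

Katsanikas, Patsis and Contopoulos [2011] visualized this surface in a galactic potential. They found a smooth two-dimensional disk, together with a small positive Lyapunov number. They attributed the chaos to the varying extreme distances of the orbit from the center. Both observations are numerical. The normal forms [Bridges et al. 1995, Ollé et al. 2005] explain the disk, and KAM theory gives nearby quasi-periodic motions [Ollé et al. 2008]. Neither explains the chaos.

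The usual proof of chaos requires a transverse homoclinic orbit. For the bifurcation of an *equilibrium* with two degrees of freedom, such an orbit exists when a Stokes constant is nonzero [Baldomá et al. 2025; see also Gaivão and Gelfreich 2011], and it produces horseshoes [Devaney 1976]. For a *periodic orbit* the splitting depends on two angles and involves small divisors. Fontich, Simó and Vieiro [2019] describe it for a model problem by a combination of analytical, numerical and heuristic arguments.

Transversality can sometimes be weakened. On surfaces a topological crossing suffices [Burns and Weiss 1995]. For time-periodic systems in higher dimension, variational gluing works when the homoclinic set is countable or has suitably isolated components [Séré 1993, Cieliebak and Séré 1999, Montecchiari and Rabinowitz 2019]. The closest predecessor of our argument is Buffoni and Séré [1996]. They treat a class of autonomous systems with a saddle-focus by exploiting the oscillating interaction between distant excursions.

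Here we show that, near the bifurcation of a periodic orbit, *any splitting at all* implies positive entropy. To our knowledge this has not been shown before. We use a splitting potential [Eliasson 1994, Delshams and Ramírez-Ros 1997] and a reduced action for chains of excursions [cf. Berti and Bolle 1998]. The new step is Proposition 3, which needs only that the potential is nonconstant. Its main idea is an induction on the length of a chain. Either some minimizing chain is trapped in a bounded set, and then copies of it can be glued. Or all minimizing chains slide along unbounded continua, and this sliding replaces the time translations of an autonomous system.

## 2. The Hamiltonian System

Write $z=(q,p)\in\mathbb C^2=\mathbb R^4$, with $\omega=\operatorname{Re}(dp\wedge d\bar q)$. The function $S=\operatorname{Im}(\bar qp)$ generates the rotations $R_\theta z=e^{i\theta}z$. All given maps are $C^\infty$. We exclude the strong resonances:

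$$e^{ij\theta}\ne1,\qquad j=1,2,3,4. \tag{1}$$

Suppose that the collision is non-semisimple and that $\theta_0$ satisfies (1). Up to the sign of $\omega$, the Poincaré map has the standard normal form [Bridges and Furter 1993, Bridges et al. 1995]

$$F=R_\theta\circ\exp X_H+O(|z|^4),\qquad H=\tfrac12|p|^2-\tfrac\mu2|q|^2+Q(q,p). \tag{2}$$

Here $Q$ is a quartic form invariant under all the rotations, and $Q(q,0)=\gamma|q|^4$. The quantities $\theta,\mu,Q$ depend smoothly on the parameters, and $\mu=0$ at the transition. The bifurcation is *direct* if $\gamma>0$ there.

For $\mu=\varepsilon^2>0$, replace $(q,p)$ by $(\varepsilon q,\varepsilon^2p)/\sqrt{2\gamma}$. Hamilton's equations become

$$\dot q=\varepsilon p+O(\varepsilon^2),\qquad \dot p=\varepsilon(q-2|q|^2q)+O(\varepsilon^2),$$

and the remainder in (2) becomes $O(\varepsilon^2)$. Let $g^t$ be the flow of

$$K=\tfrac12|p|^2-\tfrac12|q|^2+\tfrac12|q|^4,$$

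and put $f_0=R_\theta g^\varepsilon$. On the ball $B=\{|z|\le2\}$ the rescaled map $f$ satisfies

$$f(0)=0,\qquad Df(0)=Df_0(0),\qquad \|f-f_0\|_{C^3(B)}\le\delta\varepsilon, \tag{3}$$

with $\delta=O(\varepsilon)$. We write $o_\delta(1)$ for quantities tending to zero with $\delta$, uniformly in $f$, $\theta$ and small $\varepsilon$.

The stable and unstable manifolds of $f_0$ coincide in the pinched torus $\Pi=\{0\}\cup\Gamma(\mathbb C)$, where

$$\Gamma(t+i\varphi)=e^{i\varphi}(\operatorname{sech}t,\,-\operatorname{sech}t\tanh t).$$

In the original variables, $\Pi$ has radius of order $\varepsilon$ and thickness of order $\varepsilon^2$, so it looks like a disk.

Put $m=\lceil1/\varepsilon\rceil$. We have $\|Df\|\le1+C\varepsilon$, and the second and third derivatives of $f$ are $O(\varepsilon)$. Gronwall's inequality therefore gives $f^j-f_0^j=O(\delta)$ in $C^2$ near $\Pi$ for $|j|=O(m)$. The maps $f_0^m$ lie in a compact family of maps with a hyperbolic fixed point.

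By the stable manifold theorem, the stable and unstable manifolds of $f$ contain smooth Lagrangian disks $\mathcal W^s$ and $\mathcal W^u$. They are $o_\delta(1)$-close in $C^2$ to $\{0\}\cup\Gamma(\{t\ge-7\})$ and $\{0\}\cup\Gamma(\{t\le7\})$ respectively. Moreover, with a uniform constant,

$$|f^nz|\le Ce^{-3\varepsilon|n|/4} \tag{4}$$

for $z\in\mathcal W^s$, $n\ge0$, and for $z\in\mathcal W^u$, $n\le0$. We regard $\mathcal W^s\cup\mathcal W^u$ as the confined torus.

## 3. Spaces of section

**Theorem 1.** *There are absolute constants $\varepsilon_0,\delta_0>0$ with the following property. Let $f$ be a symplectic embedding of $B$ satisfying (1) and (3), with $0<\varepsilon\le\varepsilon_0$ and $\delta\le\delta_0$. Then at least one of the following holds.*

*(i) The stable and unstable manifolds of the origin coincide and form the invariant pinched torus $\mathcal W^s\cup\mathcal W^u$.*

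*(ii) Every neighborhood of $\mathcal W^s\cup\mathcal W^u$ contains a compact invariant set on which $f$ has positive topological entropy.*

*In particular, this holds for every sufficiently small $\mu>0$ at every direct bifurcation without strong resonance.*

Lemmas 1 and 2 reduce the problem to a chain of points in the plane, and Proposition 3 constructs the chains. Throughout,

$$\nu=\varepsilon+i\theta,\qquad\lambda=e^\nu,\qquad\Lambda=\mathbb Z\nu+2\pi i\mathbb Z.$$

**Lemma 1 (the outer excursion).** *For small $\delta$ there are $\rho_1>0$ and a smooth chart $\Psi(y,\eta)$, defined for $y\in\mathbb C/2\pi i\mathbb Z$, $|\operatorname{Re}y|\le2$ and $\eta\in\mathbb R^2$, $|\eta|\le\rho_1$, such that*

$$\Psi^*\omega=d(\eta\cdot dy),\qquad f\Psi(y,\eta)=\Psi(y+\nu,\eta),\qquad\Psi(y,0)=\Gamma(y)+o_\delta(1).$$

*In this chart $\mathcal W^s=\{\eta=0\}$ and $\mathcal W^u=\{\eta=-\nabla V(y)\}$, where $V:\mathbb C\to\mathbb R$ is smooth and $\Lambda$-periodic.*

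*Proof.* Near $\Gamma(0)$, parametrize the Lagrangian plane $\{q\in\mathbb R,\ p\in i\mathbb R\}$ by $\eta=(K,S)$, and call its points $z_\eta$. Then

$$\Psi_0(t+i\varphi,\eta)=R_\varphi g^tz_\eta$$

is a symplectic chart on a fixed box $|t|\le6$, $|\eta|\le\rho_0$. In this chart $f_0$ is the translation $\tau(y,\eta)=(y+\nu,\eta)$. During one crossing of the box, $\tau^{-j}f^j-\mathrm{id}=O(\delta)$ in $C^2$.

Take a smooth function $\chi$ that is positive on $(-1,1)$ and zero elsewhere. For $|t|\le5$ and $|\eta|\le\rho_0/2$, set

$$h(z)=\sum_jw_j(z)\,\tau^{-j}f^j(z),\qquad w_j(z)=\frac{\chi(t(f^jz))}{\sum_k\chi(t(f^kz))}.$$

The sums run over the current crossing, and $y$ is lifted to $\mathbb C$. There are $O(1/\varepsilon)$ nonzero weights, each $O(\varepsilon)$ in $C^2$. Hence $h=\mathrm{id}+O(\delta)$ in $C^2$. Since $w_j\circ f=w_{j+1}$ and $\tau$ is affine, we have $hf=\tau h$.

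In the coordinates given by $h$, the form $\omega$ and the two manifolds extend $\Lambda$-periodically. Subtract the graph of $\mathcal W^s$ from $\eta$. Then $\omega-d(\eta\cdot dy)$ is closed, is $o_\delta(1)$ in $C^1$, and pulls back to zero on $\{\eta=0\}$. The radial homotopy in $\eta$ gives a periodic, $C^1$-small primitive vanishing along $\{\eta=0\}$. Moser's deformation with this primitive commutes with $\tau$, fixes the zero section and makes $\omega$ standard. This defines $\Psi$, and $\mathcal W^u$ remains a periodic graph.

It remains to find a periodic potential for this graph. Let $d\vartheta=\omega$ and $f^*\vartheta-\vartheta=d\sigma$, with $\sigma(0)=0$. On the two disks, $\vartheta=dG^{s,u}$ with $G^{s,u}(0)=0$, and therefore $G^{s,u}\circ f-G^{s,u}=\sigma$.

The closed form $\Psi^*\vartheta-\eta\cdot dy$ is exact on the zero section. It therefore equals $dE$, with $E=G^s$ on that section. The function $E\circ\tau-E-\sigma\circ\Psi$ has zero differential and vanishes on the zero section, so it is zero. Thus $V=E-G^u$, restricted to the graph of $\mathcal W^u$, is periodic and satisfies $dV=-\eta\cdot dy$. ∎

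If $V$ is constant, the manifolds agree on a fundamental domain and (i) holds. For the rest of the proof we assume that $V$ is nonconstant.

While an orbit crosses the chart it has the form $z_n=\Psi(y+n\nu,\eta)$. We call $y\in\mathbb C$ the *phase* of this excursion. The excursion takes place near the time $-\operatorname{Re}y/\varepsilon$. We put $\xi=\eta+\nabla V(y)$, so that $\mathcal W^u=\{\xi=0\}$.

**Lemma 2 (the passage near the fixed point).** *Given $\kappa>0$, the following holds for small $\delta$. There are $R=R(f)$ and a $C^2$ function $J(y,y')$ on $\operatorname{Re}(y-y')>R$, invariant under simultaneous translations by $\Lambda$, with*

$$|J(y,y')-8\operatorname{Re}e^{y'-y}|\le8\kappa\,|e^{y'-y}|.$$

*The excursion with phase $y$ and $\eta=\nabla_1J(y,y')$ is followed by the excursion with phase $y'$ and $\xi'=-\nabla_2J(y,y')$. The distance of this orbit segment from $\mathcal W^s\cup\mathcal W^u$ tends to zero as $\operatorname{Re}(y-y')\to\infty$.*

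*Proof.* Put $u=(q+p)/\sqrt2$ and $s=(\bar q-\bar p)/\sqrt2$. Then $\omega=\operatorname{Re}(du\wedge ds)$, and $A=Df(0)$ is the map $(u,s)\mapsto(\lambda u,\lambda^{-1}s)$.

We use the following theorem of Belitskii [1973]. A smooth diffeomorphism is $C^1$-linearizable at a hyperbolic fixed point if its eigenvalues satisfy $|\lambda_i|\ne|\lambda_j||\lambda_k|$ whenever $|\lambda_j|<1<|\lambda_k|$. Here all these products equal $1$. Hence there is a local $C^1$ diffeomorphism $\Phi$ with $\Phi f=A\Phi$ and $D\Phi(0)=I$. We need no uniform bound on $\Phi$.

For a fixed large $j$ define

$$(u^+,s^+)=A^{-j}\Phi f^j\Psi,\qquad(u^-,s^-)=A^j\Phi f^{-j}\Psi.$$

Regard the first pair as functions of $(y,\eta)$ for small $\eta$, and the second as functions of $(y,\xi)$ for small $\xi$. The functions $\tilde u^\pm=e^{-y}u^\pm$ and $\tilde s^\pm=e^ys^\pm$ extend $\Lambda$-periodically. Two excursions join when

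$$\tilde u^+(y,\eta)=\zeta\,\tilde u^-(y',\xi'),\qquad\tilde s^-(y',\xi')=\zeta\,\tilde s^+(y,\eta),\qquad\zeta=e^{y'-y}. \tag{5}$$

Indeed, (5) says that they continue into the same orbit of $A$. A segment of such an orbit stays in a polydisk if its two ends do.

At $\zeta=0$, system (5) has the solution $\eta=\xi'=0$, and $\partial_\eta u^+$ and $\partial_\xi s^-$ are invertible there. Apply the implicit function theorem with $(y,y')$ in the compact set $(\mathbb C/\Lambda)^2$. It gives a $C^1$ solution $\eta,\xi'=O(|\zeta|)$. As $\zeta\to0$, the corresponding orbit segment follows $\mathcal W^s$ inwards and $\mathcal W^u$ outwards at a distance tending to zero.

The two ends of the segment are related by an iterate of $f$, which is symplectic. Hence the form $\beta=\eta\cdot dy-\xi'\cdot dy'$ is closed.

We now compute its leading term. At a point of $\mathcal W^s$, let $v$ be tangent to $\mathcal W^s$ and let $w$ be any vector. The product $|Df^nw||Df^nv|$ is bounded. Letting $n\to\infty$ in $\omega(w,v)=\omega(Df^nw,Df^nv)$ gives

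$$\omega(w,v)=\operatorname{Re}\big(du^+(w)\,ds^+(v)\big).$$

In the same way, $\omega(w,v)=-\operatorname{Re}(ds^-(w)\,du^-(v))$ for $v$ tangent to $\mathcal W^u$.

Put $s_0(y)=s^+(y,0)$ and $u_0(y')=u^-(y',0)$. Taking $w$ vertical and using (5), we obtain

$$\eta\cdot dy=\operatorname{Re}(u_0\,ds_0)+o(|\zeta|),\qquad\xi'\cdot dy'=-\operatorname{Re}(s_0\,du_0)+o(|\zeta|).$$

Thus $\beta=d\operatorname{Re}(s_0u_0)+o(|\zeta|)$, uniformly as $\zeta\to0$ with $f$ fixed.

The domain is a half-space, so $\beta=dJ$. Since $\beta=O(|\zeta|)$, the function $J$ has the same limit along all rays $(y+t,y')$ as $t\to+\infty$. Normalize this limit to zero. Then $J$ inherits the translation invariance of $\beta$, and integration along the rays gives

$$J=\operatorname{Re}\big(s_0(y)u_0(y')\big)+o(|\zeta|).$$

Finally, $s_0(y)=\lim_{k\to\infty}\lambda^{km}s(f^{km}\Psi(y,0))$. By (4) and the uniform estimate $f^m=A^m+O(|z|^2)$, consecutive terms of this sequence differ by $O(e^{-k/2})$, uniformly. Each fixed term is $o_\delta(1)$-close to the corresponding term for $f_0$, and for $f_0$ the limit is $\sqrt8\,e^{-y}$. Hence $e^ys_0(y)=\sqrt8+o_\delta(1)$. Similarly $e^{-y'}u_0(y')=\sqrt8+o_\delta(1)$. Take first $\delta$ small and then $R$ large. ∎

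A sequence of phases $(y_i)$ with $\operatorname{Re}(y_i-y_{i+1})>R$ therefore defines an orbit if

$$\nabla_2J(y_{i-1},y_i)+\nabla V(y_i)+\nabla_1J(y_i,y_{i+1})=0. \tag{6}$$

Dividing $V$ and $J$ by $8$ leaves (6) unchanged. We do so, and normalize $\min V=0$. We call $d_i=y_i-y_{i+1}$ a *link*. For $d=y-y'$ we now have

$$\big|e^{\operatorname{Re}d}J(y,y')-\cos\operatorname{Im}d\big|\le\kappa. \tag{7}$$

The action of a finite chain is

$$\mathcal A(y_1,\dots,y_N)=\sum_{i=1}^NV(y_i)+\sum_{i=1}^{N-1}J(y_i,y_{i+1}).$$

**Proposition 3.** *There are absolute constants $\kappa,\varepsilon_0>0$ with the following property. Assume (1) and $0<\varepsilon\le\varepsilon_0$. Let $V$ be any smooth nonconstant $\Lambda$-periodic function with $\min V=0$. Let $J$ be $C^1$ on $\operatorname{Re}d>R$, invariant under simultaneous translations by $\Lambda$, and subject to (7).*

*Then there are an integer $N\ge1$ and compact sets $\Omega_0,\Omega_1\subset\Omega\subset\{\operatorname{Re}d>R\}$, with $\Omega_0$ and $\Omega_1$ disjoint modulo $2\pi i$, such that for every $\sigma\in\{0,1\}^{\mathbb Z}$ equation (6) has a solution with*

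$$d_i\in\Omega\ \text{ for all }i,\qquad d_{jN}\in\Omega_{\sigma_j}\ \text{ for all }j.$$

*Proof.* We choose a small absolute constant $\rho$ at the end of Step 4, and put

$$r=\rho^2,\qquad\kappa=r/2,\qquad\varepsilon_0=r^2/2\pi.$$

It suffices to realize every finite word by a finite chain satisfying (6) at its inner points, with $N,\Omega,\Omega_0,\Omega_1$ independent of the word. Translating $y_0$ into a fundamental domain of $\Lambda$ and taking a diagonal subsequence then gives the infinite chains.

*Step 1. Traps.* A *trap* is a compact set $Z\subset\mathbb C^N$, for some $N\ge1$, contained in the domain of $\mathcal A$, such that

$$\min_Z\mathcal A<\min_{\partial Z}\mathcal A\qquad\text{or}\qquad\max_Z\mathcal A>\max_{\partial Z}\mathcal A.$$

Suppose that a trap of the first kind exists. Consider chains made of blocks of length $N$, with the $j$-th block in $Z-k_j(\nu,\dots,\nu)$ and $k_{j+1}-k_j=(1+\sigma_j)k$. For a large integer $k$, the value of $|J|$ on every link between blocks is less than a quarter of $\min_{\partial Z}\mathcal A-\min_Z\mathcal A$.

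A minimizer of the total action then has no block on the boundary. Otherwise, replacing that block by a minimizer in its trap would lower the action. So the minimizer solves (6). The links between blocks have real parts $(1+\sigma_j)k\varepsilon+O(1)$, which distinguishes the two symbols. For a trap of the second kind we maximize instead.

We may therefore assume that **there is no trap**.

Choose a regular value $c\in(0,\max V)$. The level set $\{V=c\}\subset\mathbb C$ contains no closed curve, because such a curve would bound a trap with $N=1$. It thus projects to finitely many disjoint essential simple closed curves on $\mathbb C/\Lambda$. These curves share a primitive period $T\in\Lambda$.

The components of $\{V\le c\}$ are therefore disjoint closed strips, each invariant under $T$ and compact modulo $T$. Fix one of them, $U$, containing a zero of $V$.

*Step 2. The case $\operatorname{Im}T\ne0$.* The linear function

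$$\ell(y)=\operatorname{Re}y-\frac{\operatorname{Re}T}{\operatorname{Im}T}\operatorname{Im}y$$

is bounded on $U$. Choose $v_0,v_1\in\Lambda$ with $\ell(v_0)$ and $\ell(v_1)-\ell(v_0)$ large. For a word $\sigma=(\sigma_1,\dots,\sigma_{L-1})$ put $U_1=U$, $U_{i+1}=U_i-v_{\sigma_i}$, and

$$Z_\sigma=\{(y_1,\dots,y_L):\ y_i\in U_i,\ 0\le\operatorname{Im}d_i\le2\pi\}.$$

On this set $\operatorname{Re}d_i=\ell(v_{\sigma_i})+O(1)$, with a bound depending only on $U$. So the links belonging to the two symbols lie in two fixed compact sets with disjoint real projections. We can also arrange that $|J|<c/2$ on all links.

The set $Z_\sigma$ is compact modulo simultaneous translation by $T$. Let $m_\sigma$ be the minimum of $\mathcal A$ on it, and let $M_\sigma$ be the set of minimizers. We prove three statements by induction on $L$.

(a) If removing a link splits $\sigma$ into $\sigma'$ and $\sigma''$, then $m_\sigma<m_{\sigma'}+m_{\sigma''}$.

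(b) $M_\sigma$ lies in the interior of $Z_\sigma$.

(c) $\operatorname{Im}y_1$ takes every real value on $M_\sigma$.

For (a), take minimizers for $\sigma'$ and $\sigma''$, translated into the appropriate strips. By (c) for $\sigma''$, the second can be chosen so that the connecting link has imaginary part $\pi$. That link has $J<0$ by (7), which proves (a).

For (b), a link with imaginary part $0$ or $2\pi$ has $J>0$. A chain containing such a link has action above $m_{\sigma'}+m_{\sigma''}$, so by (a) it is not a minimizer.

Next suppose that $y_i\in\partial U_i$, so $V(y_i)=c$. Let $m'$ and $m''$ be the minima for the subchains on the two sides of $y_i$, taken to be zero for an empty subchain. Since $|J|<c/2$, the action exceeds $m'+m''$. A chain of one point has minimum zero, so at most two applications of (a) give $m_\sigma\le m'+m''$. This proves (b).

For (c), suppose that $M_\sigma$ has a compact component. By the Šura-Bura theorem, this component lies in a compact, relatively open subset $M'$ of $M_\sigma$. By (b), a small closed neighborhood of $M'$ lies in $Z_\sigma$, and its boundary misses $M_\sigma$. That neighborhood is a trap, contrary to our assumption.

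So $M_\sigma$ has an unbounded component. The links and $\ell(y_1)$ are bounded, so the values of $\operatorname{Im}y_1$ on this component cover a half-line. Translation by multiples of $T$ gives (c).

By (b), the minimizers solve (6). This settles the case $\operatorname{Im}T\ne0$, with $N=1$.

*Step 3. A horizontal strip has a short period or is narrow.* Suppose that $\operatorname{Im}T=0$. Then $e^{i\theta}$ has finite order $n$, and $n\ge5$ by (1). We may take $T=n\varepsilon$, and we have $\operatorname{Im}\Lambda=(2\pi/n)\mathbb Z$.

Let $y^+$ and $y^-$ be a highest and a lowest zero of $V$ in $U$. Put $h^\pm=\operatorname{Im}y^\pm$ and $w=h^+-h^-$. By compactness modulo $T$, there is $c'\in(0,c)$ such that

$$h^--r\le\operatorname{Im}y\le h^++r\qquad\text{on }U'=U\cap\{V\le c'\}.$$

We claim that

$$T\le r\qquad\text{or}\qquad\max_U\operatorname{Im}y-\min_U\operatorname{Im}y\le7r. \tag{8}$$

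Assume that $T>r$. Then $2\pi/n=2\pi\varepsilon/T<r$. Let $C^\pm$ be the component containing $y^\pm$ of the open set

$$\{y\in U:\ V(y)<c',\ |\operatorname{Im}y-h^\pm|<4r\}.$$

Suppose that both components are bounded. Choose $v\in\Lambda$ with large real part and with $w+\operatorname{Im}v\in[\frac\pi2+r,\frac\pi2+2r]$. Put $Z=(\overline{C^+}+v)\times\overline{C^-}$. By (7), $\mathcal A(y^++v,y^-)<0$.

On $\partial Z$ there are two possibilities. If one of the two points has $V=c'$, then $\mathcal A>0$ because $\operatorname{Re}v$ is large. Otherwise one of them is at vertical distance $4r$ from its reference height. Then $\frac\pi2-7r\le\operatorname{Im}d\le\frac\pi2-r$, and $\mathcal A>0$ by (7). Thus $Z$ is a trap, a contradiction.

Hence one of $C^\pm$ is unbounded. It lies in a horizontal band of height $5r$ and contains arcs of arbitrarily large horizontal extent. The translates of this band by $\Lambda$ are spaced less than $r$ apart.

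If the height of $U$ exceeded $7r$, some compact arc in $U$ would cross two of these translated bands completely. One of them is a translate by a vector $v$ with $\operatorname{Im}v\ne0$. That band contains arbitrarily long arcs of $U+v$. After a shift by a multiple of $T$, one of these arcs must meet the crossing arc. But $U+v$ and $U$ are different strips and are disjoint. This proves (8).

*Step 4. Chains in horizontal strips.* Since $n\ge5$, there is $v\in\Lambda$ with

$$\alpha:=w+\operatorname{Im}v\in[\pi/20,\,9\pi/20].$$

Define

$$E_0=\{y\in U':\operatorname{Im}y\le h^-+\rho\},\qquad E_1=v+\{y\in U':\operatorname{Im}y\ge h^+-\rho\}.$$

Measured from $h^-$, the heights of these sets lie in $[-r,\rho]$ and $[\alpha-\rho,\alpha+r]$. We have $\cos(9\pi/20)>0.15$. So for small $\rho$, every link between points of $E_0\cup E_1$ satisfies

$$\tfrac1{10}\le e^{\operatorname{Re}d}J\le2. \tag{9}$$

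Encode the symbol $0$ by the block $001$ and the symbol $1$ by the block $011$. A finite word gives a sequence $(e_i)$ in which every inner term has a neighbor different from itself.

Take $t_*$ large, and put $P=e^{-t_*}$ and $t_i=\operatorname{Re}d_i-t_*$. Minimize

$$\mathcal A+P\sum_it_i\qquad\text{over}\qquad y_i\in E_{e_i},\quad|t_i|\le T+6.$$

The constraint set is nonempty and compact modulo $T$. The added sum telescopes, so it does not change the equations at inner points. We show that none of the three kinds of constraint is active at those points.

First, translating all the points after a given link by a multiple of $T$ changes only that link. This can bring $t_i$ into $[0,T)$. By (9), a minimizer therefore satisfies $e^{-t_i}/10+t_i\le2+T$, which implies $|t_i|<T+5$.

Second, suppose that $V(y_i)=c'$. Replace $y_i$ by a zero of $V$ in $E_{e_i}$, and restore the two adjacent link constraints by translations as above. The functional decreases by $c'-O(P)$, with a constant depending only on $T$. This is impossible for large $t_*$.

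Third, consider the height constraints in the definitions of $E_0$ and $E_1$. If $U$ has height at most $7r<\rho$, they are never active. By (8) we may therefore assume that $T\le r$.

Suppose that an inner point $y_i\in E_1$ has height $\alpha-\rho$. Replace it by a point of $y^++v+\mathbb ZT$ whose real part differs from that of $y_i$ by at most $r$. The new chain is admissible, $V$ does not increase, and $\sum t_j$ is unchanged.

On a link to a neighbor in $E_0$, the quantity $|\operatorname{Im}d|$ increases by $\rho$ within $[1/8,\pi/2]$. Its cosine therefore decreases by at least $\rho/10$. There is at least one such neighbor. On a link to a neighbor in $E_1$, we have $|\operatorname{Im}d|\le2\rho$ before and after the replacement, so the cosine increases by at most $2\rho^2$.

All $|t_j|$ are at most $7$. By (7), the functional changes by at most

$$P\big[-e^{-7}\rho/10+C(\rho^2+r+\kappa)\big],$$

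where $C$ is an absolute constant. We fix $\rho$ so small that this is negative, which contradicts minimality. Points of $E_0$ are treated symmetrically.

The minimizer thus solves (6) at its inner points. The first link of a block has $|\operatorname{Im}d|\le2\rho$ for the symbol $0$, and $1/8\le|\operatorname{Im}d|\le\pi/2$ for the symbol $1$. This proves the proposition with $N=3$. ∎

*Proof of Theorem 1.* Take $\kappa$ from Proposition 3 and $\delta_0$ from Lemmas 1 and 2. If (i) fails, then $V$ is nonconstant. We may enlarge $R$ freely before applying Proposition 3. The closure $X$ of the union of the resulting orbits is then a compact invariant set in any prescribed neighborhood of $\mathcal W^s\cup\mathcal W^u$. For large $R$, these orbits enter the box $|\operatorname{Re}y|\le1$, $|\eta|\le\rho_1/2$ only during their prescribed excursions.

Normalize $\operatorname{Re}y_0\in[0,\varepsilon)$. Since $\Omega$ is bounded, the first $L$ symbols are realized within $C_1L$ iterates, where $C_1$ is independent of $L$ and of the word.

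Suppose that two such orbits remain within a small distance $b$ of each other during this time. When either orbit is in the middle of an excursion, the other is in the box. It is therefore also making an excursion, with the same phase modulo $2\pi i$ up to $O(b)$. The excursions of the two orbits thus correspond in order, and their links agree up to $O(b)$ modulo $2\pi i$.

For a fixed small $b$, the two words must then be equal. So $X$ contains $2^L$ orbit segments of length at most $C_1L$ that are pairwise $b$-separated. Hence $h_{\rm top}(f|_X)\ge(\log2)/C_1>0$. ∎

Theorem 1 reduces a proof of chaos to the exclusion of (i). In an analytic family this can be done at one convenient resonance and then extended by analytic continuation. We carry this out for the map

$$\begin{aligned}x_1'&=x_1+k\sin x_2'+l\sin(x_2'+x_4'),&x_2'&=x_1+x_2,\\x_3'&=x_3-l\sin(x_2'+x_4'),&x_4'&=x_3+x_4.\end{aligned} \tag{10}$$

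It preserves $dx_1\wedge dx_2-dx_3\wedge dx_4$. Coupled standard maps of this kind were introduced by Pfenniger [1985] and studied numerically by Jorba and Ollé [2004].

**Theorem 2.** *For every compact interval $I\subset(-4,0)$ there is $l_0>0$ with the following property. For all parameters with $k\in I$ and $0<l+k/4<l_0$, outside a proper real-analytic subset, the confined torus of (10) at the origin satisfies (ii). The exceptional set is relatively closed, nowhere dense and of measure zero.*

*Proof.* Enlarge $I$ so that $-2$ is an interior point. Put $a=x_2$, $c=x_2+x_4$ and $(Da)_n=a_{n+1}-2a_n+a_{n-1}$. The map is equivalent to

$$Da=k\sin a+l\sin c,\qquad Dc=k\sin a. \tag{11}$$

For an eigenvalue $\lambda$, the number $\varsigma=\lambda+\lambda^{-1}-2$ solves $\varsigma^2-k\varsigma-kl=0$. The collision occurs at $l=-k/4$, where $\cos\theta_0=1+k/4$. Thus $0<\theta_0<\pi/2$, and (1) holds. The only eigendirection is $c=2a$, so the collision is non-semisimple. The origin is complex unstable for $l>-k/4$.

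*The bifurcation is direct.* At $l=-k/4$, equations (11) give

$$(D-k/2)^2c=-\tfrac{k^2}4(\sin c-c)+kD(\sin a-a).$$

There are no quadratic terms, so the coefficient $\gamma$ is determined by the resonant cubic terms. Substitute $c_n=\epsilon C(\epsilon n)e^{in\theta_0}+\text{c.c.}$ and $a_n=c_n/2$ at leading order. The first harmonic at order $\epsilon^3$ is

$$-4\sin^2\theta_0\;C''=\Big(\frac{k^2}8-\frac{k^2}{32}\Big)|C|^2C.$$

The same equation in the coordinates (2) is $q''=-4\gamma|q|^2q$, and $C$ is a nonzero constant multiple of $q$. Hence $\gamma>0$. Theorem 1 therefore applies, uniformly for $k$ in a neighborhood of $I$.

*Condition (i) is analytic.* Freeze the analytic coordinates $\Psi_0$ at one parameter value. For nearby parameters, the two manifolds are graphs $\eta^{u}(y)$ and $\eta^s(y)$, jointly analytic in $y$ and the parameters. Condition (i) is the vanishing of the analytic function $\int_{|\operatorname{Re}y|\le1}|\eta^u-\eta^s|^2$, with the integral taken on the cylinder. The parameter region is connected, so it suffices to find one point at which (i) fails.

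*Condition (i) fails at the sixth order resonance.* Take the parameters for which $\lambda=e^{\varepsilon+i\pi/3}$. They are given by $k=2\operatorname{Re}\varsigma$ and $kl=-|\varsigma|^2$. They depend analytically on $\varepsilon^2$ and tend to $(-2,\frac12)$ as $\varepsilon\to0$.

Continue the normalization (2) up to a remainder $O(|z|^6)$. The Hamiltonian is then invariant under $R_{\pi/3}$. Its only part that is not invariant under all rotations is $\operatorname{Re}P_6(q,p)$, where $P_6$ is a holomorphic form of degree six. At $\varepsilon=0$ write $P_6(q,0)=b_6q^6$. In the rescaled variables,

$$S(fz)-S(z)=c_0\varepsilon^3\operatorname{Im}(b_6q^6)+O(\varepsilon^4|z|^6),\qquad c_0\ne0.$$

Suppose that (i) holds along a sequence $\varepsilon\to0$. Sum this identity along the homoclinic orbit through $\Psi(i\varphi,0)$. The left side sums to zero. Using (4) and $e^{6i\theta}=1$, we find

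$$0=\operatorname{Im}(b_6e^{6i\varphi})\int_{\mathbb R}\operatorname{sech}^6t\,dt+o(1)$$

for every $\varphi$. Thus $b_6=0$.

Now complexify at $\varepsilon=0$, treating $q,p,\bar q,\bar p$ as independent variables. Consider the curve

$$q=\zeta,\qquad p=\bar q=0,\qquad\bar p=-\partial_pP_6(\zeta,0).$$

Every rotation-invariant monomial of degree at least four has at least two barred factors. Since $b_6=0$, it follows that $X_H=O(\zeta^6)$ along this curve. The rotation $R_{\pi/3}$ acts on the curve by $\zeta\mapsto e^{i\pi/3}\zeta$.

Consequently, (11) with $(k,l)=(-2,\frac12)$ has a solution modulo $\zeta^6$ of the form

$$a=\zeta+\sum_{j=2}^5a_j\zeta^j,\qquad c=2\zeta+\sum_{j=2}^5c_j\zeta^j,$$

where $D$ multiplies $\zeta^j$ by $2\cos(j\pi/3)-2$.

The equations of orders two and four are homogeneous and nonsingular, so the even coefficients vanish. At order three,

$$-4c_3=-2(a_3-\tfrac16),\qquad-4a_3=-2(a_3-\tfrac16)+\tfrac12(c_3-\tfrac43).$$

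Thus $a_3=\frac16$ and $c_3=0$. At order five,

$$-c_5=-2(a_5-\tfrac3{40}),\qquad-a_5=-2(a_5-\tfrac3{40})+\tfrac12(c_5+\tfrac4{15}).$$

The first equation gives $c_5-2a_5=-\frac3{20}$, and the second gives $c_5-2a_5=-\frac{17}{30}$. This contradiction shows that (i) fails for all small $\varepsilon$ on this curve of parameters. Theorem 1 completes the proof. ∎

## 4. Conclusions

For a direct Hamiltonian Hopf bifurcation without strong resonance we have obtained the following results.

1. At every parameter value just beyond the transition, the confined torus is an exactly invariant pinched torus or is accompanied by positive topological entropy. Both cases occur: the first for $f_0$, and the second by Theorem 2.

2. The chaotic orbits stay near the disk for all positive and negative times. By the variational principle and Ruelle's inequality, the set $X$ carries a non-atomic ergodic measure with a positive Lyapunov exponent.

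3. If $\theta/2\pi$ is irrational, only Steps 1 and 2 of Proposition 3 are needed, and the symbols are encoded in $\operatorname{Re}d_i$. The closest approach to the fixed point between two excursions is comparable to $e^{-\operatorname{Re}d_i/2}$. The chaos is thus a free choice of minimum distances from the center, in agreement with the interpretation of Katsanikas et al. [2011].

4. For the map (10), the confined torus is chaotic for an open dense set of parameters of full measure near the arc $l=-k/4$, $-4<k<0$. The proof requires no estimate of an exponentially small quantity.

5. We do not claim that the chaotic set has positive volume, and we give no uniform lower bound for its entropy. To apply Theorem 1 to a particular galactic potential, one must check (1) and the sign of $\gamma$.
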